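# Chaos in curl-force Hamiltonians: horseshoes in Berry's model and sharpness of the integrable locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Liouville integrability of polynomial curl-force Hamiltonians with indefinite kinetic energy. We first prove that Berry's quartic model has a Smale horseshoe at every small nonzero energy, although closed orbits fill an open part of its zero-energy level. The model therefore has no second analytic integral, even locally at the origin. We then show that the four-parameter family of Felski and Fring is integrable only on their locus or when it is linear. In all other cases it has horseshoes at every large energy. The same alternative holds for lower-order deformations of their integrable potentials in every odd degree, and outside an explicit linear subspace in every even degree.

## 1 Introduction

Curl forces are position-dependent Newtonian forces that are not gradients [1]. Berry and Shukla observed that some of them derive from Hamiltonians with anisotropic kinetic energy [2], such as the ghostly Hamiltonians

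$$H=\tfrac12(p_x^2-p_y^2)+V(x,y),\qquad \ddot x=-V_x,\quad \ddot y=V_y. \tag{1.1}$$

Berry found an integrable class that separates in complex variables [3], and illustrated the passage from regular to irregular motion with a series of examples [4].

Felski and Fring [5] recently examined two polynomial systems of this type. The first is Berry's model,

$$V=\tfrac14(x^4-y^4)+xy^2-x^2y, \tag{1.2}$$

which had been conjectured to be integrable because of its numerically closed orbits. They found that it fails the Painlevé test, and noted that this does not decide Liouville integrability. The second is the family

$$V=\tfrac\alpha2x^2+\tfrac\beta2y^2+\mu(xy^2-x^2y)+\nu(x^4-y^4+4xy^3-4x^3y). \tag{1.3}$$

They proved it integrable for $\alpha+\beta=0$. More generally, they showed that (1.1) is integrable in any degree when

$$V_{xx}+V_{xy}+V_{yy}=0. \tag{1.4}$$

Whether these conditions are necessary, and whether chaos sets in when they fail, was left open. Chaos has been reported for other ghost Hamiltonians [6], but we know of no earlier proof for (1.2) or (1.3).

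In this work we settle both models. Berry's model is chaotic arbitrarily close to the origin (Theorem 1). The family (1.3) is chaotic unless $\alpha+\beta=0$ or $\mu=\nu=0$ (Corollary 3). The second statement follows from a result in arbitrary degree (Theorem 2). No smallness assumption is made on the parameters.

Our method uses the fact that the integrable motion is a straight-line flow on a hyperelliptic curve, as studied by Grinevich and Santini [7]. We treat the poles of this motion as scattering centres and join orbits between them by the anti-integrable method of Aubry and Abramovici [8]. This is modelled on the treatment of near-collisions by Bolotin and MacKay [9]. A theorem of Veech [10] supplies the connecting orbits. For Berry's model we also use the symplectic character of scattering along homoclinic orbits, a principle developed in [11].

In section 2 we derive a criterion for horseshoes. In section 3 we apply it to Berry's model, and in section 4 to potentials of arbitrary degree and to the family (1.3). Section 5 contains our conclusions. Appendix A evaluates the time delay needed in section 3.

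## 2 Complex curl forces and a criterion for chaos

### 2.1 The complex equation of motion

Put $X=x+y$ and $Y=x-y$. We use the complex variable of [5],

$$w=-\tfrac12X-\tfrac{i\sqrt3}{2}Y,\qquad \operatorname{Im}\dot w^2=\tfrac{\sqrt3}{2}(\dot x^2-\dot y^2).$$

Write $\frac{\sqrt3}{2}V=\operatorname{Im}P(w)+Q(w,\bar w)$, with polynomials $P$ and $Q$ and with $Q$ real. Then

$$\mathcal H:=\tfrac{\sqrt3}{2}H=\operatorname{Im}h+Q,\qquad h:=\tfrac12\dot w^2+P(w),\qquad \ddot w=-P'(w)-2iQ_w. \tag{2.1}$$

The operator in (1.4) equals $3\partial_w\partial_{\bar w}$, so (1.4) says that we can take $Q=0$. In that case $K:=\operatorname{Re}h$ is the second integral.

By a *horseshoe* we mean a compact invariant set in an energy level on which a Poincaré map is uniformly hyperbolic and conjugate to the full shift on two symbols. It carries positive topological entropy and infinitely many hyperbolic periodic orbits.

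### 2.2 Coordinates near a pole

Let $P$ have leading term $cw^n$ with $n\ge3$. Set

$$\gamma=\frac{2}{n-2},\qquad b^{n-2}=\frac{\gamma^2}{2c}, \tag{2.2}$$

and fix one root $b$. Write $\tau=s+i\theta$ and $\zeta=\theta-is$.

The quadrature $\tau=\int_\infty^W dw/\sqrt{2h-2P}$ gives $\zeta^\gamma=(b/W)(1+\cdots)$, where the dots denote a convergent series in $1/W$ and $h/W^n$. Inverting it, we obtain the solution for $Q=0$:

$$W(\tau,h)=b\,\zeta^{-\gamma}\,G(\zeta^\gamma,h\zeta^{n\gamma}),\qquad G(0,0)=1. \tag{2.3}$$

Here $G$ is holomorphic near the origin, and we use principal powers on $|\arg\zeta|\le3\pi/4$. If $P=cw^n$, then $G$ does not depend on its first argument, and only $h\zeta^{n\gamma}$ needs to be small.

Differentiating $\frac12W_\tau^2+P(W)=h$ with respect to $h$ gives $W_\tau W_{\tau h}-W_hW_{\tau\tau}=1$. Hence $(w,\dot w)=(W,W_\tau)$ defines local coordinates with $d\dot w\wedge dw=dh\wedge d\tau$. In these coordinates (2.1) reads

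$$\dot h=N:=-2iQ_wW_\tau,\qquad \dot\tau=1+M,\qquad M:=2iQ_wW_h.$$

With $s$ as independent variable,

$$\frac{dh}{ds}=\mathcal N:=\frac{N}{1+\operatorname{Re}M},\qquad \frac{d\theta}{ds}=\mathcal M:=\frac{\operatorname{Im}M}{1+\operatorname{Re}M},\qquad \frac{dt}{ds}=\frac1{1+\operatorname{Re}M}. \tag{2.4}$$

These equations are analytic in $\theta$, $\operatorname{Re}h$ and $\operatorname{Im}h$, so we may give these three variables complex values. Our estimates use only (2.3) and the sizes of $h$ and $\theta\pm is$. They therefore hold for initial data in a small complex neighbourhood as well. By Cauchy's formula, each uniform limit below is then also a $C^1$ limit in the initial data.

### 2.3 Brake arcs

We call the system with $P=cw^n$ and $Q=0$ the *limit system*, and consider it on a level $\operatorname{Im}h=E=\pm1$.

Continue $W(\tau,K+iE)$ from the pole along the half-line $\pm\tau>0$. Suppose that it stays finite and reaches a point $\tau=T$ with $W_\tau=0$. Then we call $K$ a *brake value of type* $\pm$. Since $W(2T-\tau)=W(\tau)$, the orbit arrives from infinity, stops, and retraces its path. We call it a brake arc.

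**Lemma 1.** *The brake values of each type are dense in $\mathbb R$.*

*Proof.* Rescale $w$ by $h^{1/n}$ and $\tau$ by $h^{-1/(n\gamma)}$. The orbits become straight lines on the curve $\eta^2=2(1-cw^n)$, with the flat structure given by $dw/\eta$. Mark the points over $w=\infty$. Our half-line becomes a ray from a marked point. Since $E\neq0$, this ray turns strictly monotonically with $K$.

For a dense set of directions, the surface decomposes into cylinders bounded by segments that join marked points. For $n=3,4$ the surface is a torus and this is elementary. For $n\ge5$ it follows from Veech's theorem that these are lattice surfaces [10].

In such a direction our ray runs along the boundary of a cylinder $\mathcal C$. The involution $\eta\mapsto-\eta$ is a half-turn, so it permutes the cylinders. If it moved $\mathcal C$, then $\mathcal C$ would project injectively to an annulus in the $w$-sphere with $\infty$ on both boundary components. This is impossible, because the core circle separates them.

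The involution therefore preserves $\mathcal C$ and fixes an interior point, at which $\eta=0$. Join the marked point to this point by segments that wind more and more often around $\mathcal C$. Each gives a brake arc, and their directions tend to that of the ray. ∎

### 2.4 Construction of horseshoes

Consider systems (2.1) that depend on a parameter $\varepsilon$ and tend to the limit system as $\varepsilon\to0$. Work on the level $\mathcal H=E=\pm1$. For a small fixed $s_0>0$, let $\Sigma^\pm$ be the sections $s=\pm s_0$, with coordinates $(\theta,K)$ and $\theta$ small.

A *passage* is an orbit segment from $\Sigma^-$ to $\Sigma^+$. We denote its end points by $(\theta^\pm,K^\pm)$.

**Lemma 2.** *Suppose that, for small $\varepsilon$, the orbits through some transversal are passages, and that $(K^-,K^+)$ are coordinates on this transversal ranging over a fixed nonempty open set $U$. If $\theta^\pm\to0$ in $C^1(U)$, then the level contains a horseshoe for all small $\varepsilon$.*

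*Proof.* By Lemma 1 we can choose $(K_1,L),(K_2,L)\in U$, where $K_1\ne K_2$ are brake values of type $-$ and $L$ is one of type $+$. Let $\mathcal R(w,\dot w)=(w,-\dot w)$ be time reversal. Give $\mathcal R\Sigma^\pm$ the coordinates transported from $\Sigma^\pm$.

Near a brake value, scaling continues the turning time as $T(h)=\text{const}\cdot h^{-1/(n\gamma)}$. By $W(2T-\tau)=W(\tau)$, the limit flow along the arc maps $\Sigma^+\to\mathcal R\Sigma^+$, or $\mathcal R\Sigma^-\to\Sigma^-$, according to

$$(\theta,K)\mapsto\bigl(2\operatorname{Im}T(K+iE)-\theta,\;K\bigr). \tag{2.5}$$

At the brake value itself,

$$\operatorname{Im}T=0,\qquad \partial_K\operatorname{Im}T=\frac{TE}{n\gamma|h|^2}\ne0. \tag{2.6}$$

The part of the arc between the sections is compact, so the perturbed map tends to (2.5) in $C^1$.

Given $\omega\in\{1,2\}^{\mathbb Z}$, we seek an orbit whose $j$-th cycle consists of four pieces:

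1. a passage with coordinates $(k_j^-,k_j^+)$;
2. an arc near the brake value $L$;
3. the time reverse of a passage with coordinates $(l_j^-,l_j^+)$;
4. an arc near the brake value $K_{\omega_j}$.

Matching across the second piece imposes two equations. As $\varepsilon\to0$ they tend in $C^1$ to $\operatorname{Im}T(k_j^++iE)=0$ and $l_j^+=k_j^+$. These are nondegenerate by (2.6), and the same holds for the fourth piece. The implicit function theorem puts the matching conditions in the form

$$(k_j^+,l_j^+)=\Phi(k_j^-,l_j^-),\qquad (l_j^-,k_{j+1}^-)=\Psi_{\omega_j}(l_j^+,k_{j+1}^+). \tag{2.7}$$

Here $\Phi,\Psi_1,\Psi_2$ tend in $C^1$ to the constants $(L,L)$, $(K_1,K_1)$, $(K_2,K_2)$.

Thus (2.7) is a contraction in the supremum norm and has a unique solution for each $\omega$. The influence of distant symbols decays geometrically, so the solution is continuous in $\omega$. The orbit also determines $\omega$. Hence the points $(k_0^-,k_0^+)$ form a compact set on which the return map is conjugate to the shift.

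For small $\varepsilon$, the linearisation of the first equation in (2.7) satisfies

$$|\delta k^+|+|\delta l^+|\le\tfrac13\bigl(|\delta k^-|+|\delta l^-|\bigr).$$

So $|\delta k^+|\ge|\delta k^-|$ implies $|\delta l^-|\ge2\max(|\delta k^+|,|\delta l^+|)$. The second equation gives the same estimate with $+$ and $-$ exchanged. The return map therefore preserves and expands the cone $|\delta k^+|\ge|\delta k^-|$. In the same way, its inverse preserves and expands the complementary cone. This proves uniform hyperbolicity. ∎

### 2.5 Absence of first integrals

The following argument is standard and goes back to Moser [12]. We call a quotient of real-analytic functions *real-meromorphic*.

**Lemma 3.** *If a connected open set contains a horseshoe on each level in an interval of energies, then every real-meromorphic first integral $F$ on that set satisfies $dF\wedge dH\equiv0$.*

*Proof.* On a section, a horseshoe accumulates at each of its points along two transversal directions. If an analytic function vanishes on it, then by induction so do all its derivatives. The function therefore vanishes nearby.

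At a hyperbolic periodic point the return map fixes no nonzero covector, so $dF\wedge dH=0$ there whenever $F$ is regular. Write $F=F_1/F_2$. The analytic form $F_2(F_2\,dF_1-F_1\,dF_2)\wedge dH$ vanishes on the periodic orbits, which are dense in the horseshoe. It therefore vanishes on an open piece of each of uncountably many levels, and hence identically. ∎

## 3 Berry's curl-force Hamiltonian and its horseshoes

At no extra cost we treat the potentials

$$V=xy^2-x^2y+XY(pX^2+qY^2)=Y\bigl(f(X)+Y^2g(X)\bigr), \tag{3.1}$$

where

$$f=-\tfrac14X^2+pX^3,\qquad g=\tfrac14+qX.$$

Berry's model is the case $p=q=1/8$. The line $q=-3p$ belongs to the integrable locus of (1.3).

**Theorem 1.** *Suppose that $(3p+q)(21p-q)\neq0$, as holds for Berry's model. Then any neighbourhood of the origin of phase space contains a horseshoe on every level with $|H|$ nonzero and sufficiently small. In particular, no real-meromorphic first integral independent of $H$ exists in any connected neighbourhood of the origin.*

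We prove this in sections 3.2 and 3.3, after explaining why closed orbits are nevertheless abundant.

### 3.1 Closed orbits at zero energy

We have $H=\frac12\dot X\dot Y+V$, and the equations of motion are

$$\ddot X=-2(f+3Y^2g),\qquad \ddot Y=-2(Yf'+Y^3g'). \tag{3.2}$$

They are invariant under $(X,Y,t)\mapsto(X,-Y,-t)$.

A zero-energy orbit that meets the diagonal $Y=0$ has $\dot X\dot Y=0$ there. If $\dot Y=0$, it stays on the diagonal. Otherwise $\dot X=0$, and the orbit is symmetric about that instant. Consequently, *every zero-energy orbit that crosses the diagonal twice is periodic.*

In Berry's model such orbits fill an open subset of the level $H=0$. To see this, take a nonconstant periodic solution $X_0(t)$ of $\ddot X=-2f$ around the centre $X=2$. Start at one of its turning points with $Y=\dot X=0$ and small $\dot Y\neq0$. To first order, $Y$ is proportional to $\dot X_0$, which has a simple zero half a period later. The orbit therefore crosses again, and so do all nearby zero-energy orbits.

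### 3.2 Homoclinic orbits

In (2.1) we take $P=w^3/3$ and let $Q$ be the whole quartic part of $\frac{\sqrt3}{2}V$. Then $\gamma=2$ and $b=6$. The function $W=-6\tau^{-2}(1+O(h\tau^6))$ is even in $\tau$ and has real coefficients.

Let $\xi$ be large and put $r=(\xi^2+s^2)^{1/2}$. Consider the region in which $|\theta-\xi|/r$ and $r^6|h|$ are below a small constant. There $Q_w=O(r^{-6})$, $W_\tau=O(r^{-3})$ and $W_h=O(r^4)$. Together with Cauchy's estimates, this gives

$$\begin{aligned}\mathcal N&=O(r^{-9}),&\partial_\theta\mathcal N&=O(r^{-10}),&\partial_h\mathcal N&=O(r^{-3}),\\ \mathcal M&=O(r^{-2}),&\partial_\theta\mathcal M&=O(r^{-3}),&\partial_h\mathcal M&=O(r^{4}),\end{aligned} \tag{3.3}$$

where $\partial_h$ stands for either real derivative. Also $dt/ds=1+O(r^{-2})$.

By (3.3), the equations

$$h(s)=-\int_s^\infty\mathcal N\,ds',\qquad \theta(s)=\xi+\int_0^s\mathcal M\,ds',\qquad s\ge0,$$

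define a contraction, with constant $O(\xi^{-2})$, in the norm $\sup(r^6|h|+|\theta|/r)$. The solution is analytic in $\xi$, and both $h$ and $\partial_\xi h$ are $O(r^{-8})$. With $t(0)=0$, the limits

$$\Theta(\xi)=\lim_{s\to\infty}\theta=\xi+O(\xi^{-1}),\qquad \Delta(\xi)=\lim_{s\to\infty}(t-s)=O(\xi^{-1}) \tag{3.4}$$

exist and are analytic, and $\Theta'=1+O(\xi^{-2})$. We call $\Delta$ the *time delay*.

This orbit tends to the origin, so $\mathcal H=0$. At $s=0$, the quantity $Q$ vanishes for real $h$, because $W$ is then real. Moreover $\partial_hQ=O(\xi^{-2})$. Thus $\mathcal H=(1+O(\xi^{-2}))\operatorname{Im}h$ at $s=0$, which forces $h(0)$ to be real. Hence $Y=\dot X=0$ at $s=0$.

By the symmetry of (3.2), the orbit is homoclinic to the origin, with $\theta$ even and $t$ odd in $s$. In appendix A we show that

$$\Delta=\frac{24\sqrt6\,\pi}{35}\,(3p+q)(21p-q)\,a^{3/2}+O(a^{5/2}),\qquad a=\frac{3}{2\Theta^2}. \tag{3.5}$$

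### 3.3 Passages at small energy

Let $\mathcal H=\varepsilon E$ with $E=\pm1$. Start at $s=0$ with $\theta=\xi$, and with $K$ exceeding its homoclinic value by $\varepsilon\kappa$, where $\kappa$ is bounded. Denote the deviations from the homoclinic orbit by $\delta h$ and $\delta\theta$.

By (3.3), the quantity $Z=|\delta h|+r^{-6}|\delta\theta|$ obeys $dZ/d|s|\le Cr^{-2}Z$. Since $Z(0)=O(\varepsilon)$, Gronwall's inequality yields

$$\delta h=O(\varepsilon),\qquad \delta\theta=O(\varepsilon r^6),\qquad \frac{d\,\delta h}{ds}=O(\varepsilon r^{-3}). \tag{3.6}$$

For small $s_0$, these bounds keep the orbit in the region of section 3.2 up to $|s|=s_0\varepsilon^{-1/6}$.

Now measure $w$, $t$ and $h$ in units of $\varepsilon^{1/3}$, $\varepsilon^{-1/6}$ and $\varepsilon$. The coupling becomes $\varepsilon^{1/3}Q$, so we are in the setting of section 2.4. Our orbit segment is a passage, and its rescaled end points satisfy $\theta^\pm=O(\varepsilon^{1/6})$.

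The homoclinic orbit contributes only $O(\varepsilon^{1/3})$ to $K^\pm$. On bounded $s$-intervals, the deviations divided by $\varepsilon$ converge to the solution $(\hat K,\hat\theta)$ of the variational equations with

$$\hat K(0)=\kappa,\qquad \hat\theta(0)=0,\qquad \hat{\mathcal H}=E.$$

The last bound in (3.6) is integrable, so $K^\pm\to\hat K(\pm\infty)$.

To find these limits we use the invariant two-form $\operatorname{Im}(d\dot w\wedge dw)-d\mathcal H\wedge dt$. At fixed $s$ it equals $dK\wedge d\theta-d\mathcal H\wedge dt$. Evaluate it on the variational solution and on the tangent $\partial_\xi$ to the homoclinic family. The result is independent of $s$, and its value at $s=0$ gives

$$\hat K\,\partial_\xi\theta-\hat\theta\,\partial_\xi K-E\,\partial_\xi t=\kappa.$$

The middle term is $O(r^{-2})$. Letting $s\to\pm\infty$, we obtain

$$K^\pm\longrightarrow\frac{\kappa\pm E\,\Delta'(\xi)}{\Theta'(\xi)}. \tag{3.7}$$

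As explained in section 2.2, the convergence of $K^\pm$ and $\theta^\pm$ holds in $C^1$ with respect to $(\xi,\kappa)$.

The map (3.7) is a local diffeomorphism wherever $(\Delta'/\Theta')'\ne0$. If $\Delta'/\Theta'$ were constant, $\Delta$ would be an affine function of $\Theta$. By (3.4) it would then vanish identically, contradicting (3.5). By analyticity, there are thus arbitrarily large $\xi$ near which Lemma 2 applies.

In the original units, the passages lie within $O(\xi^{-2})$ of the origin and the arcs within $O(\varepsilon^{1/3})$. Together with Lemma 3, this proves Theorem 1. ∎

## 4 Polynomial curl-force families off the integrable locus

Let $V$ have degree $n\ge3$, and suppose that its part of degree $n$ satisfies (1.4). Absorb into $\operatorname{Im}P$ all terms that depend on $w$ alone or on $\bar w$ alone. Then $P$ has degree $n$, and $Q$ contains only mixed monomials.

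If $V$ violates (1.4), then $Q$ has some degree $m$ with $2\le m<n$. Write its leading part as $Q_m=\sum_{j=1}^{m-1}d_jw^j\bar w^{m-j}$, and define

$$S(b)=\sum_{j=1}^{m-1}\frac{d_j\,b^j\,\bar b^{\,m-j}}{\Gamma(j\gamma)\,\Gamma((m-j)\gamma)}. \tag{4.1}$$

**Theorem 2.** *If $S(b)\ne0$ for at least one root $b$ of (2.2), then every level with $|H|$ sufficiently large contains a horseshoe. There is then no real-meromorphic first integral on $\mathbb R^4$ independent of $H$.*

*The hypothesis holds for every $Q\neq0$ if $n$ is odd or if $m\le n/2$. In the remaining cases it fails only for $Q_m$ in a linear subspace of codimension $(n-2)/2$.*

### 4.1 Passages near a pole

On the level $\mathcal H=\pm\lambda^n$, measure $w$ and $t$ in units of $\lambda$ and $\lambda^{-1/\gamma}$. Then $P$ tends to $cw^n$ as $\lambda\to\infty$, and the function $G$ in (2.3) becomes $G(\zeta^\gamma/\lambda,h\zeta^{n\gamma})$. The coupling becomes $\varepsilon Q_m$, with $\varepsilon=\lambda^{m-n}$, plus terms of lower degree with coefficients $O(\varepsilon/\lambda)$.

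Put $r_0=\varepsilon^{1/(m\gamma)}$. Start at $s=0$ with

$$\theta=r_0\xi,\qquad K=\kappa,$$

where $(\xi,\kappa)$ is near $(1,0)$. At this point $Q=Q_m(b)\xi^{-m\gamma}+o(1)$ and $\partial_hQ=o(1)$. The condition $\mathcal H=E$ therefore determines a bounded value of $\operatorname{Im}h$.

As long as $|h|\le R$ and $|s|,|\theta|\le s_0$, formula (2.3) gives

$$|N|\le C\varepsilon|\tau|^{-m\gamma-1},\qquad |M|\le C\varepsilon|\tau|^{(n-m)\gamma}\le C\varepsilon.$$

The constant $C$ is independent of $R$, provided that $Rs_0^{n\gamma}$ is small. It follows from (2.4) that

$$\theta=r_0\xi+O(\varepsilon|s|),\qquad |\tau|\asymp r_0+|s|,\qquad \int|\mathcal N|\,ds\le C'\varepsilon r_0^{-m\gamma}=C'.$$

Choose $R$ large and then $s_0$ small. The orbit then stays in this region until it reaches $\Sigma^\pm$, and $\theta^\pm\to0$.

Substitute $s=r_0\sigma$ and put $w_0=b(\xi-i\sigma)^{-\gamma}$. Then $dh/d\sigma$ is bounded by a multiple of $(1+|\sigma|)^{-m\gamma-1}$, and it converges pointwise to $-2i\,(\partial_wQ_m)(w_0)\,\partial_\sigma w_0$. Since $\partial_\xi w_0=i\partial_\sigma w_0$, the real part of this limit is $-\partial_\xi Q_m(w_0)$. Dominated convergence and homogeneity give

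$$K^\pm\longrightarrow\kappa-\int_0^{\pm\infty}\partial_\xi Q_m(w_0)\,d\sigma=\kappa+B_\pm\,\xi^{-m\gamma}, \tag{4.2}$$

with constants $B_\pm$. The estimates also hold for complex $(\xi,\kappa)$ near $(1,0)$, so $K^\pm$ and $\theta^\pm$ converge in $C^1$.

For $u+v>1$, Cauchy's beta integral states that

$$\int_{-\infty}^\infty\frac{d\sigma}{(\xi-i\sigma)^u(\xi+i\sigma)^v}=\frac{2\pi\,\Gamma(u+v-1)}{\Gamma(u)\Gamma(v)}\,(2\xi)^{1-u-v}.$$

After differentiation in $\xi$ under the integral sign, the identity extends analytically to $u+v>0$. Applying it to each monomial of $Q_m$, we find

$$B_+-B_-=4\pi\,2^{-m\gamma}\,\Gamma(m\gamma)\,S(b).$$

If $S(b)\ne0$, the map (4.2) is a local diffeomorphism. Lemmas 2 and 3 now give the first part of Theorem 2.

### 4.2 The non-vanishing condition

The roots of (2.2) are $b=b_0e^{2\pi il/(n-2)}$, with $l\in\mathbb Z/(n-2)$. The $j$-th term of (4.1) is a nonzero multiple of $d_j$ times the character

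$$l\mapsto e^{2\pi il(2j-m)/(n-2)}.$$

The characters for $j$ and $j'$ agree exactly when $n-2$ divides $2(j-j')$. Since $|j-j'|\le m-2\le n-3$, this forces $j=j'$ if $n$ is odd or $m\le n/2$. Distinct characters are linearly independent, so in these cases $S$ cannot vanish at all the roots.

If $n$ is even and $m>n/2$, exactly $(n-2)/2$ distinct characters occur. The vanishing of $S$ at all roots is then a set of $(n-2)/2$ independent linear conditions. This completes the proof of Theorem 2. ∎

### 4.3 The four-parameter family

**Corollary 3.** *The family (1.3) has a real-meromorphic first integral independent of $H$ if and only if $\alpha+\beta=0$ or $\mu=\nu=0$. For all other real parameters, every level with $|H|$ sufficiently large contains a horseshoe.*

*Proof.* For (1.3) we have

$$P=-\nu w^4+\tfrac\mu3w^3+\text{const}\cdot w^2,\qquad Q=\frac{\alpha+\beta}{2\sqrt3}\,|w|^2.$$

If $\alpha+\beta=0$, then $K$ is conserved, as found in [5]. If $\mu=\nu=0$, then $\dot x^2+\alpha x^2$ is conserved. Otherwise $m=2$ and $n\in\{3,4\}$, so Theorem 2 applies. ∎

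## 5 Conclusions

We have shown that the integrability conjecture for Berry's model is false in the Liouville sense. Its exchange symmetry produces open families of closed orbits at zero energy, but every sufficiently small nonzero energy carries a horseshoe.

We have also shown that the condition $\alpha+\beta=0$ of Felski and Fring is sharp for all nonlinear members of their family. Any violation, however small, gives bounded chaotic motion and infinitely many hyperbolic periodic orbits. In every odd degree, a potential whose leading part satisfies (1.4) either satisfies (1.4) entirely or is chaotic.

Two cases are not decided here: the exceptional subspaces in even degree in Theorem 2, and the line $q=21p$ in (3.1). In both, the leading scattering coefficient vanishes, and higher orders would have to be examined. We have not estimated the energy thresholds.

## Appendix A. The time delay of the homoclinic orbits

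On $H=0$, equations (3.2) imply that $v=\dot X/Y$ satisfies

$$\dot v=-4Yg,\qquad \tfrac12v^2+X+2qX^2=\text{const},\qquad v\frac{d(Y^2)}{dv}-Y^2=\frac fg. \tag{A.1}$$

Along the homoclinic orbit, as $s\to\infty$,

$$X=12s^{-2}(1+O(s^{-2})),\qquad \dot X\sim-24s^{-3},\qquad Y\sim-8\sqrt3\,\Theta s^{-3}.$$

Hence $v\to v_0=\sqrt3/\Theta$, and

$$\Delta=\lim_{s\to\infty}\bigl(t-\sqrt{12/X}\bigr). \tag{A.2}$$

By section 3.1, the orbit crosses the diagonal only at $t=0$. So $Y<0$ and $v$ increases for $t>0$.

Put $a=v_0^2/2$, $z=1-v/v_0$ and $e=z(2-z)$. Then $X+2qX^2=ae$, and consequently

$$4g=\sqrt{1+8qae},\qquad -\frac fg=a^2e^2\bigl(1-k_1ae+k_2a^2e^2+\cdots\bigr),$$

where

$$k_1=8q+4p,\qquad k_2=60q^2+40pq.$$

Because $f/g$ is even in $v$, the last equation in (A.1) produces no logarithm at $v=0$. Its solution vanishing at $z=0$ is holomorphic for $|z|\le6$ and small $a$. It has the expansion

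$$Y^2=a^2\bigl(A_2-k_1aA_3+k_2a^2A_4+\cdots\bigr),$$

where $(1-z)A_j'+A_j=e^j$ and $A_j(0)=0$. Explicitly,

$$A_2=\frac{z^3(4-z)}3,\qquad A_3=\frac{z^4(10-6z+z^2)}5,\qquad A_4=\frac{z^5(112-112z+40z^2-5z^3)}{35}.$$

Apart from the triple zero at $z=0$, the only zero of $Y^2$ in this disc is a simple one, $z_1=4+O(a)$. It corresponds to $t=0$. Thus

$$t=v_0\int_z^{z_1}\frac{dz'}{4g|Y|}.$$

Near $z=0$, the function $t$ is a constant plus a series in odd powers of $z^{1/2}$, while $\sqrt{12/X}$ contains only odd powers. By (A.2), $\Delta$ is that constant. It equals half the contour integral around the cut $[0,z_1]$.

We take the contour to be $|z|=5$, on which the integrand can be expanded uniformly in $a$:

$$\frac{v_0}{4g|Y|}=\sqrt{\frac6a}\;\frac{1+aR_1+a^2R_2+O(a^3)}{z^{3/2}(4-z)^{1/2}}.$$

With $D_j=A_j/A_2$, the coefficients are

$$R_1=-4qe+\tfrac12k_1D_3,\qquad R_2=24q^2e^2-2qk_1eD_3-\tfrac12k_2D_4+\tfrac38k_1^2D_3^2.$$

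Each term is evaluated by its residue at infinity, using $(1-4/z)^{-1/2}=1+2z^{-1}+6z^{-2}+20z^{-3}+\cdots$. If $R=\sum_{j\le4}u_jz^j$ near infinity, then half the contour integral of $R\,z^{-3/2}(4-z)^{-1/2}$ equals $\pi J[R]$, where

$$J[R]=u_1+2u_2+6u_3+20u_4.$$

Polynomial division gives

$$D_3=\frac35\Bigl(e-2-\frac8{z-4}\Bigr),\qquad D_4=\frac3{35}\bigl(5z^4-20z^3+32z^2+16z\bigr)+O(1).$$

Therefore

$$J[1]=J[e]=J[D_3]=0,\qquad J[e^2]=4,\qquad J[eD_3]=J[D_3^2]=\tfrac{36}5,\qquad J[D_4]=\tfrac{36}7.$$

The first two orders of $\Delta$ vanish, and

$$J[R_2]=96q^2-\tfrac{72}5qk_1-\tfrac{18}7k_2+\tfrac{27}{10}k_1^2=\tfrac{24}{35}(3p+q)(21p-q).$$

This proves (3.5). For Berry's model $J[R_2]=6/7$, so that

$$\Delta=\frac{27\pi}{7}\,\Theta^{-3}+O(\Theta^{-5}).$$

As a check, the coefficient vanishes on the integrable line $q=-3p$, as it must.
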